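# Fiberwise volume growth by a saddle point argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Schlenk proved lower bounds for the volume growth of cotangent discs under a Hamiltonian diffeomorphism that is a reparametrized geodesic flow outside a disc bundle. Their proof uses Lagrangian Floer homology and the Abbondandolo–Schwarz isomorphism. We replace both by the classical Morse inequalities for one function on a finite-dimensional manifold. We also correct a normalization in the two exponential bounds, and show that the corrected bound in terms of the fundamental group is sharp.

## 1. Introduction

### 1.1 The theorem

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge1$ and diameter $\Delta$. Give $T^*M$ the induced (Sasaki) metric. Let $\pi:T^*M\to M$ be the projection, and let $D_q(r)\subset T_q^*M$ be the closed disc of radius $r>0$.

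Let $H:[0,1]\times T^*M\to\mathbb R$ be a $C^2$ function such that
$$
H(t,x,p)=f(|p|)\ \text{ for }|p|\ge r,\qquad \beta:=|f'(r)|>0. \tag{1}
$$
Let $\varphi$ be the time-one map of $\dot x=H_p$, $\dot p=-H_x$. Put
$$
\check v(\varphi;r)=\inf_{q}\liminf_{m\to\infty}\frac{\log\operatorname{vol}\varphi^m(D_q(r))}{m},\qquad
\check s(\varphi;r)=\inf_{q}\liminf_{m\to\infty}\frac{\log\operatorname{vol}\varphi^m(D_q(r))}{\log m}.
$$

If $\pi_1(M)$ is finite, $M$ is called *rationally hyperbolic* if, for some $\kappa>1$,
$$
\sum_{j=2}^k\dim\pi_j(M)\otimes\mathbb Q\ge\kappa^k\quad\text{for all large }k.
$$
It is called *rationally elliptic* if these sums are bounded.

For a finite generating set $S$ of $\pi_1(M)$, let $\gamma_S(k)$ be the number of elements of word length at most $k$. Let $l(S)$ be the least $l$ with the following property: for every $q$, the set $S$, transported to $\pi_1(M,q)$ along some path, is represented by loops of length at most $l$. For infinite $\pi_1(M)$ put
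$$
s(\pi_1M)=\limsup_{k\to\infty}\frac{\log\gamma_S(k)}{\log k},\qquad
\nu(S)=\lim_{k\to\infty}\frac{\log\gamma_S(k)}k,\qquad
\nu(M,g)=\sup_S\frac{\nu(S)}{l(S)}.
$$

**Theorem 1** (Frauenfelder–Schlenk [FS, Theorem 1]). *Let $H$ satisfy (1).*

*(i) If $\pi_1(M)$ is finite, in particular if $M$ is rationally elliptic, then $\check s(\varphi;r)\ge1$. If $M$ is rationally hyperbolic, then $\check v(\varphi;r)\ge\beta\,C_1$, where $C_1>0$ depends only on $(M,g)$.*

*(ii) If $\pi_1(M)$ is infinite, then $\check s(\varphi;r)\ge s(\pi_1M)$ and $\check v(\varphi;r)\ge\beta\,\nu(M,g)$.*

**The normalization of the constants.** The arXiv version of [FS] prints the exponential bounds as $f'(r)\,r\,C_1$ and $2f'(r)\,r\,\nu(M,g)$. These expressions are correct if the derivative is taken with respect to $|p|^2$. Indeed, if $f(\rho)=F(\rho^2)$, then $\beta=2r|F'(r^2)|$, and Theorem 1 gives the printed bounds with $F'(r^2)$ in place of $f'(r)$.

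Read literally, the two printed bounds are false, and Section 4 gives counterexamples. The slip occurs where [FS] continues $H$ by $f'(r)|p|^2$, whose slope at radius $r$ is $2rf'(r)$ instead of $f'(r)$. Apart from this necessary correction, Theorem 1 contains every assertion of [FS, Theorem 1], under the same hypotheses.

### 1.2 Earlier proofs

For geodesic flows these estimates are classical. They are due to Dinaburg, Gromov and Paternain; see [P].

The Hamiltonian in (1) need not be convex or autonomous. The difficulty is therefore to find many orbits from one fibre to another. The proof in [FS] uses Lagrangian Floer homology over $\mathbb Q$, which requires compactness, transversality, gluing and coherent orientations for solutions of Floer's equation. It then uses the invariance of this homology, the Abbondandolo–Schwarz isomorphism [AS], and an approximation of $H$ by smooth Hamiltonians.

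Later work treats Reeb flows [MS, FLS], positive contactomorphisms [D] and fibered twists [KKL]; see also the survey [ASc]. These papers use Lagrangian, Rabinowitz or wrapped Floer homology. As remarked in [MS], wrapped Floer homology shortens the exposition, but the analysis remains in its foundations. All earlier proofs of Theorem 1 that I know are Floer-theoretic.

### 1.3 What is new

Let $\Omega=\Omega(q,y)$ be the space of continuous paths $[0,1]\to M$ from $q$ to $y$, with the uniform topology. Let $\Omega_\ell\subset\Omega$ consist of the $\ell$-Lipschitz paths. With coefficients in any field, put
$$
b_{q,y}(\ell)=\operatorname{rank}\bigl(\mathrm H_*(\Omega_\ell)\to \mathrm H_*(\Omega)\bigr).
$$
The contribution of this paper is a short, self-contained proof of the following count. It replaces all the Floer theory in [FS].

**Theorem 2.** *Let $H$ satisfy (1), and fix $q\in M$ and $m\ge1$. For almost every $y\in M$,*
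$$
\#\{z\in D_q(r):\pi\varphi^m(z)=y\}\ \ge\ b_{q,y}(\ell)\qquad\text{for all }0\le\ell<m\beta .
$$

We show that the points being counted are the critical points of a function
$$
\sum_i\Bigl(\langle p_i,\exp_{x_i}^{-1}x_{i+1}\rangle-\delta|p_i|\Bigr)+\text{a bounded term},
$$
where $(x_i)$ is a polygon from $q$ to $y$ and $p_i\in T^*_{x_i}M$. This function is bounded on $\{p=0\}$. Over polygons with edges shorter than $\delta$, it tends to $-\infty$ as $|p|\to\infty$. Hence every homologically nontrivial family of short paths forces a saddle point.

The argument is insensitive to the bounded term. So there is no homology theory to construct, no deformation of $H$ to a geodesic Hamiltonian, no invariance theorem and no orientation problem. The proof works directly in class $C^2$.

The ingredients have a history. Discretizing the Hamiltonian action is the broken geodesic method of Chaperon [Cha] and Laudenbach–Sikorav [LS]. Golé [Go], Viterbo [V] and Kragh [K1, K2] combine such discretizations on cotangent bundles with Conley index theory. In particular, Viterbo and Kragh identify the index for Hamiltonians linear at infinity with a Thom space over a space of loops. We avoid that theory by a linking argument in the style of Rabinowitz's saddle point theorem; compare [CZ, L]. The passage from Theorem 2 to Theorem 1 is the classical one, as in [P, FS].

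## 2. Proof of Theorem 2

We use the Morse inequalities in the following form; see [MW, Chapter 8] or [C, Chapter I].

> Let $A$ be a $C^2$ function on a complete Riemannian manifold, with finitely many critical points, all nondegenerate. Assume the Palais–Smale condition: every sequence along which $\|dA\|\to0$ has a convergent subsequence. Then for regular values $c_-<c_+$,
> $$\#\operatorname{Crit}A\ \ge\ \dim \mathrm H_*(\{A\le c_+\},\{A\le c_-\}).\tag{2}$$

We may assume $f'(r)=\beta>0$. Otherwise we replace $H$ by $-H(t,x,-p)$, which conjugates the flow by $(x,p)\mapsto(x,-p)$.

On $\{|p|\ge r\}$ the flow preserves $|p|$ and transports covectors along their geodesics with speed $f'(|p|)$. In particular, $\{|p|<r\}$ is also invariant.

### Step 1. Making $H$ linear at infinity

Fix $y\in M$ such that

* **(a)** $y$ is a regular value of the $C^1$ map $\pi\varphi^m:T_q^*M\to M$;
* **(b)** no geodesic from $q$ to $y$ has length $m\beta$.

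Almost every $y$ qualifies. For (a) this is Sard's theorem in equal dimensions, and (b) excludes only the image of a sphere under $\exp_q$.

The lengths of geodesics from $q$ to $y$ form a closed set. So $\beta$ lies in an open interval $I\subset(0,\infty)$ such that $mI$ contains none of these lengths. Choose $r'>r$ with $f'([r,r'])\subset I$. Choose a smooth $\chi:[r,\infty)\to[0,1]$ that equals $1$ near $r$ and $0$ beyond $r'$. Keeping $f(r)$, replace $f'$ on $[r,\infty)$ by $\beta+\chi\cdot(f'-\beta)$.

The new $H$ is $C^2$ and is unchanged near $\{|p|\le r\}$. It equals $\beta|p|+\text{const}$ for $|p|\ge r'$. We work with it from now on.

Call $z\in T_q^*M$ a *chord* if $\pi\varphi^m(z)=y$. Since $f'$ now takes values in $I$, every chord has $|z|<r$. Thus the chords are exactly the points counted in Theorem 2. Condition (a) still holds, so there are finitely many of them.

### Step 2. One short time step

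Fix $\varepsilon>0$ with $2\varepsilon$ less than the injectivity radius. For $\operatorname{dist}(x,x')<2\varepsilon$ and $p\in T_x^*M$, put
$$
V(x,p,x')=\langle p,\exp_x^{-1}x'\rangle .
$$
Cut $[0,1]$ into $k$ equal intervals, and put $n=mk$ and $\delta=\beta/k$. Then
$$
\varphi^m=\psi_{n-1}\circ\dots\circ\psi_0,
$$
where each $\psi_i$ is the flow map over one of these intervals. Since $|H_p|$ is bounded, for large $k$ each $\psi_i$ moves base points by at most $\varepsilon/2$, and $\delta\le\varepsilon/2$.

**Lemma 3.** *Let $k$ be large, let $\psi$ be one of the $\psi_i$, and write $\psi(x,\xi)=(X,\Xi)$. There are a $C^1$ diffeomorphism $(x,\xi)\mapsto(x,p)$ of $T^*M$, with $p=\xi$ for $|\xi|\ge r$, and a $C^2$ function $h(x,p)$, with $h-\delta|p|$ bounded, such that*
$$
d(V-h)=\Xi\,dx'-\xi\,dx\qquad\text{at the point }(x,p,x')=(x,p,X).\tag{3}
$$

*Proof.* Define $p$ by the equation $V_{x'}(x,p,X)=\Xi$. Explicitly,
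$$
p=\Xi\circ(d\exp_x)_w,\qquad w=\exp_x^{-1}X .
$$
For $|\xi|\ge r$, the map $\psi$ transports $\xi$ along its own geodesic, so the Gauss lemma gives $p=\xi$. On the compact set $\{|\xi|\le r\}$, the maps $\psi_i$ tend to the identity in $C^1$ as $k\to\infty$, uniformly in $i$. So for large $k$, the derivative of $\xi\mapsto p-\xi$ has norm at most $1/2$ on every fibre. Hence $(x,\xi)\mapsto(x,p)$ is a $C^1$ diffeomorphism.

Let $a(x,\xi)=\int(\lambda-H\,dt)$ be the action of the orbit segment from $(x,\xi)$ to $(X,\Xi)$, where $\lambda$ is the canonical one-form. The first variation formula says that $da=\Xi\,dX-\xi\,dx$. Regard $\xi,X,\Xi,a$ as $C^1$ functions of $(x,p)$, and set
$$
h(x,p)=V(x,p,X)-a .
$$
With all derivatives of $V$ evaluated at $(x,p,X)$,
$$
dh=V_x\,dx+V_p\,dp+\Xi\,dX-da=(V_x+\xi)\,dx+V_p\,dp .
$$
This gives (3). The coefficients on the right are $C^1$, so $h$ is $C^2$. For $|p|\ge r'$ we have $V(x,p,X)=\delta|p|$, and $a$ is constant. So $h-\delta|p|$ is bounded. ∎

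Fix such a $k$, and let $h_i$ be the function belonging to $\psi_i$. Both $\psi$ and the diffeomorphism in Lemma 3 preserve every sphere bundle of radius at least $r$. Therefore
$$
|p|,\ |\xi|,\ |\Xi|\ \text{ differ from one another by at most } r.\tag{4}
$$

### Step 3. The discrete action

Consider the manifold of polygons
$$
P=\{x=(x_0,\dots,x_n):\ x_0=q,\ x_n=y,\ \operatorname{dist}(x_i,x_{i+1})<\varepsilon\},
$$
an open subset of $M^{n-1}$. Over it lies the vector bundle of tuples $p=(p_0,\dots,p_{n-1})$ with $p_i\in T^*_{x_i}M$. Parallel transport back to $q$ along the polygon identifies this bundle isometrically with $P\times\mathbb R^N$, where $N=nd$. Give $P$ any complete metric, and give $P\times\mathbb R^N$ the product metric. Define the $C^2$ function
$$
A(x,p)=\sum_{i=0}^{n-1}\bigl(V(x_i,p_i,x_{i+1})-h_i(x_i,p_i)\bigr).
$$

**Lemma 4.** *The critical points of $A$ correspond bijectively to the chords. They are nondegenerate, and $A$ satisfies the Palais–Smale condition.*

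*Proof.* Let $z_i=(x_i,\xi_i)$ correspond to $(x_i,p_i)$ under Lemma 3 for $\psi_i$. Write $\psi_i(z_i)=(X_i,\Xi_i)$, and put
$$
e=\sum_i\operatorname{dist}(X_i,x_{i+1}).
$$
Formula (3) gives the differential of the $i$-th summand of $A$ when $x_{i+1}=X_i$. Moving $x_{i+1}$ away from $X_i$ affects only $V$, which is smooth and linear in $p_i$. Hence
$$
\partial_{p_i}A=\exp_{x_i}^{-1}x_{i+1}-\exp_{x_i}^{-1}X_i\qquad(0\le i<n),\tag{5}
$$
$$
\partial_{x_i}A=\Xi_{i-1}-\xi_i+O(e\,|p|)\qquad(0<i<n).\tag{6}
$$
By (5), $|\partial_pA|$ and $e$ are comparable up to uniform constants. Formula (6) is read in charts around the vertices of any fixed polygon. It holds for $x$ near that polygon and $e$ small, uniformly in $p$. It is valid in any smooth linear trivialization of the bundle, since a change of trivialization alters $\partial_xA$ by $O(|p|\,|\partial_pA|)=O(e|p|)$.

*Critical points.* By (5) and (6), $dA=0$ exactly when
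$$
z_{i+1}-\psi_i(z_i)=0\quad(0\le i\le n-2),\qquad y-X_{n-1}=0.\tag{7}
$$
These equations say that $z_0$ is a chord and that the $z_i$ are its successive images. Every chord occurs, since its steps have length at most $\varepsilon/2$.

*Nondegeneracy.* Near a critical point, let $\Phi$ be the $C^1$ map formed, in charts, by the left sides of (7). By (5) and (6), $|\Phi|\le\text{const}\cdot\|dA\|$ there. So the kernel of the Hessian of $A$ lies in the kernel of $d\Phi$.

In the coordinates $(z_i)$, a vector $(w_i)\in\ker d\Phi$ satisfies $w_{i+1}=d\psi_i(w_i)$ and $d(\pi\varphi^m)(w_0)=0$, with $w_0$ tangent to $T^*_qM$. By (a), $w_0=0$. Hence all $w_i$ vanish.

*Palais–Smale.* Take a sequence along which $\|dA\|\to0$. By (5), $e\to0$. Since $\operatorname{dist}(x_i,x_{i+1})\le\varepsilon/2+e$, we may pass to a subsequence along which the polygons converge in $P$. It remains to exclude $|p|\to\infty$.

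Suppose $|p|\to\infty$. By (4) we may assume that each $(x_i,\xi_i/|p|)$ converges to a covector $\zeta_i$. By (6),
$$
(X_{i-1},\Xi_{i-1}/|p|)\to\zeta_i\qquad(0<i<n).
$$
By (4) again, all the $\zeta_i$ have the same norm, and $\sum|\zeta_i|^2=1$. So every $|\xi_i|$ tends to infinity.

Thus eventually $\psi_i(z_i)=G(z_i)$, where $G$ moves a nonzero covector a distance $\delta$ along its geodesic. The map $G$ commutes with positive scaling. In the limit we get $G(\zeta_{i-1})=\zeta_i$ and $\pi G(\zeta_{n-1})=y$. This is a geodesic of length $n\delta=m\beta$ from $q$ to $y$, contrary to (b). ∎

### Step 4. Linking

Let $0\le\ell<m\beta$, so that $\ell/n<\delta$. Define
$$
\sigma:\Omega_\ell\to P,\qquad \sigma(u)=\bigl(u(i/n)\bigr)_{0\le i\le n},
$$
and let $\iota:P\to\Omega$ send a polygon to its broken geodesic. The paths $u$ and $\iota\sigma(u)$ are pointwise less than $2\varepsilon$ apart. Moving along the short geodesics between them shows that $\iota\sigma$ is homotopic to the inclusion $\Omega_\ell\subset\Omega$.

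Each $h_i-\delta|p_i|$ is bounded, and the edges of $\sigma(u)$ have length at most $\ell/n$. So there is a constant $c>0$ such that
$$
A(x,0)\ge-c\quad(x\in P),\qquad\quad
A(\sigma(u),p)\le c-(\delta-\ell/n)\,|p|\quad(u\in\Omega_\ell).
$$
Choose regular values $c_-<-c$ and $c_+>c$. If $B\subset\mathbb R^N$ is a large closed ball about $0$, these two inequalities give maps of pairs
$$
\Omega_\ell\times(B,\partial B)\ \xrightarrow{\ \sigma\times\mathrm{id}\ }\ \bigl(\{A\le c_+\},\{A\le c_-\}\bigr)\ \xrightarrow{\ \iota\times\mathrm{id}\ }\ \Omega\times(\mathbb R^N,\mathbb R^N\setminus\{0\}).
$$
By the Künneth formula, the composite induces the map $\mathrm H_*(\Omega_\ell)\to\mathrm H_*(\Omega)$, shifted in degree by $N$. So the homology of the middle pair has dimension at least $b_{q,y}(\ell)$. By (2) and Lemma 4, there are at least that many chords. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

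Use rational coefficients. The projection $\pi$ is $1$-Lipschitz, so the area formula and Theorem 2 give, for large $m$,
$$
\operatorname{vol}\varphi^m(D_q(r))\ \ge\ \int_M\#\bigl(\varphi^m(D_q(r))\cap T_y^*M\bigr)\,dy\ \ge\ \operatorname{vol}(M)\cdot\min_y b_{q,y}(m\beta-1).\tag{8}
$$
The Hamiltonian plays no further role. It remains to bound $b_{q,y}$ by classical topology.

### Finite fundamental group

Lifting $H$ to the universal cover changes neither the volume on the left of (8) nor the higher homotopy groups. So we may assume that $M$ is simply connected. Then $d\ge2$. We use the same three facts as [FS].

* **Gromov** ([G1]; see also [P, Chapter 5]). There is $C_0=C_0(M,g)>0$ such that, for all $q,y$ and $j\ge1$, every class in $\mathrm H_j(\Omega)$ is represented by a cycle in the space of $W^{1,2}$ paths of length at most $C_0j$.
* **Serre** [S, p. 483, Proposition 11]. For every $i\ge0$ there is $j$ with $i<j<i+d$ and $\mathrm H_j(\Omega)\ne0$.
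* **Cartan–Serre** (see [MM, Appendix]). For $j\ge1$, $\dim\mathrm H_j(\Omega)\ge\dim\pi_{j+1}(M)\otimes\mathbb Q$.

To turn length bounds into Lipschitz bounds, associate to a path $u$ the homeomorphism
$$
\tau_u(t)=\frac{t+\int_0^t|\dot u|}{1+\operatorname{length}u}
$$
of $[0,1]$. It depends continuously on $u\in W^{1,2}$, and $u\circ\tau_u^{-1}$ is $(1+\operatorname{length}u)$-Lipschitz. Linear interpolation between $\mathrm{id}$ and $\tau_u^{-1}$ shows that this reparametrization does not change homology classes in $\Omega$. With $C=C_0+1$, Gromov's theorem therefore gives
$$
b_{q,y}(\ell)\ \ge\sum_{1\le j\le\ell/C}\dim\mathrm H_j(\Omega).
$$

By Serre's theorem this sum is at least $\lfloor\ell/(Cd)\rfloor$. So (8) gives $\check s(\varphi;r)\ge1$.

If $M$ is rationally hyperbolic, then by Cartan–Serre the sum is at least $\kappa^{\ell/C}$ for large $\ell$. So (8) gives $\check v(\varphi;r)\ge\beta C_1$ with $C_1=(\log\kappa)/C$.

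### Infinite fundamental group

Follow a loop at $q$ representing a word of length at most $k$ by a minimizing geodesic to $y$. At constant speed, the resulting path is $(k\,l(S)+\Delta)$-Lipschitz. Distinct group elements give distinct components of $\Omega$. Counting in degree zero, we get for large $\ell$
$$
b_{q,y}(\ell)\ \ge\ \gamma_S\bigl(\lfloor(\ell-\Delta)/l(S)\rfloor\bigr).
$$
By (8), $\check v(\varphi;r)\ge\beta\,\nu(S)/l(S)$ for every $S$. Hence $\check v(\varphi;r)\ge\beta\,\nu(M,g)$. In the same way,
$$
\check s(\varphi;r)\ \ge\ \liminf_{k\to\infty}\frac{\log\gamma_S(k)}{\log k}.
$$

This lower limit equals the upper limit $s(\pi_1M)$. That is clear if it is infinite. If it is finite, then $\gamma_S(k)$ is bounded by a fixed polynomial for infinitely many $k$. By Gromov's polynomial growth theorem [G2], in the form given by van den Dries and Wilkie [DW], such a group is virtually nilpotent. For a virtually nilpotent group, $\gamma_S(k)$ lies between two positive multiples of a power of $k$, by Bass [B] and Guivarc'h [Gu]. So the limit exists. ∎

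## 4. The constants

This section is not needed for the proof. It justifies the correction made in Section 1.1.

**Proposition 5.** *Let $H=\frac12|p|^2$, so that (1) holds for every $r>0$ with $\beta=r$.*

1. *For every $(M,g)$ there is $K$ such that $\check v(\varphi;r)\le Kr$ for all integers $r\ge1$.*
2. *If $d\ge2$ and $g$ has constant curvature $-1$, then $\nu(M,g)=d-1$, and $\check v(\varphi;r)=r\,\nu(M,g)$ for all $r>0$.*

*Proof.* (1) The set $\varphi^m(D_q(r))$ is the image of $\varphi^{mr}(D_q(1))$ under fibrewise multiplication by $r$, which is $r$-Lipschitz. So its volume is at most $r^d\Lambda^{dmr}\operatorname{vol}D_q(1)$, where $\Lambda=\max_{|p|\le1}\|d\varphi\|$. Take $K=d\log\Lambda$.

(2) Consider a covector of norm $0<\rho\le r$. By the Jacobi equation, $d\varphi^m$ stretches the radial direction of the fibre by $(1+m^2)^{1/2}$. It stretches the $d-1$ orthogonal directions of the fibre by
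$$
\bigl(\rho^{-2}\sinh^2m\rho+\cosh^2m\rho\bigr)^{1/2}\le(1+m)e^{mr}.
$$
Thus $\check v(\varphi;r)\le(d-1)r$. By Theorem 1 it suffices to show that $\nu(M,g)\ge d-1$.

Fix a point $o$ in the universal cover and a number $R>0$. Let $S$ consist of the deck transformations that move $o$ by at most $R+2\Delta$. Changing the base point along a minimizing geodesic shows that $l(S)\le R+4\Delta$.

Every point of the cover is within $\Delta$ of the orbit of $o$. So each deck transformation $\alpha$ with $\operatorname{dist}(o,\alpha o)\le kR$ is a product of $k$ elements of $S$, as one sees by cutting the geodesic from $o$ to $\alpha o$ into $k$ equal pieces. The $\Delta$-balls about these points $\alpha o$ cover the hyperbolic ball of radius $kR-\Delta$ about $o$. Hence $\nu(S)\ge(d-1)R$. Letting $R\to\infty$ gives $\nu(M,g)\ge d-1$. ∎

For this Hamiltonian the printed bounds of [FS], read literally, are $C_1r^2$ and $2r^2\nu(M,g)$. By part (1), the first fails for large $r$ on every rationally hyperbolic manifold. By part (2), the second fails on hyperbolic manifolds for every $r>1/2$.

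Conversely, Theorem 1 implies the first literal bound on any bounded range of $r$, after adjusting $C_1$. It implies the second for all $r\le1/2$. Finally, part (2) shows that the bound $\beta\,\nu(M,g)$ is attained for every $\beta>0$, so it cannot be improved.
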